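\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Sch}{\mathbb{S}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
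\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Partial Flag Varieties, Coulomb Branches, and the Bethe Ansatz in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huq-Kuruvilla showed that the quantum $K$-ring of a partial flag variety is presented by the symmetrized Bethe Ansatz equations, and is isomorphic to the quasimap ring. We extend these results from genus zero with three markings to every genus and any number of markings. The Bethe relations acquire a parameter $q$, which acts as a cotangent line. We prove that the deformed relations are complete, and that quasimap and stable map classes are equal in the integral $K$-theory of $\Mb_{g,m}$. These equalities come from isomorphisms of complexes, and they hold for arbitrary flag bundles. We then give a closed formula for the Chern characters of the classes of a flag variety, in terms of the stationary phase expansion of the Coulomb branch integral at the Bethe roots. In genus zero this computes the big quantum $K$-ring.
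\end{abstract}
\maketitle

\section{Introduction}

The quantum $K$-theory of Givental and Lee attaches to a smooth projective variety a system of $K$-theory classes on the moduli spaces of curves $\Mb_{g,m}$. The quantum $K$-ring records the case $(g,m)=(0,3)$. For partial flag varieties this ring is described by the Bethe Ansatz. Our aim is to extend that description to all $g$ and $m$.

Let $X=Fl(v_1,\dots,v_n;N)$, where $0=v_0<v_1<\dots<v_{n+1}=N$, and put $r_i=v_{i+1}-v_i$. It is the GIT quotient of $V=\bigoplus_{i=1}^n\Hom(\C^{v_i},\C^{v_{i+1}})$ by $G=\prod_{i=1}^nGL(v_i)$. Let $\cS_i$ be the tautological bundles, and let $\cR_i=\cS_{i+1}/\cS_i$. The torus $T\subset GL(N)$ acts on $\C^N$ with characters $\Lambda_1,\dots,\Lambda_N$. We write characters of $G$ as Laurent polynomials in the Chern roots $P^i_j$, and set $P^{n+1}_k=\Lambda_k$. The Bethe Ansatz equations of the 5-vertex model are
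\begin{equation}\label{bethe}
A^+_{ij}=Q_iA^-_{ij},\qquad
A^+_{ij}=\frac{\prod_k(1-P^i_j/P^{i+1}_k)}{\prod_{k\neq j}(1-P^i_j/P^i_k)},\qquad
A^-_{ij}=\frac{\prod_k(1-P^{i-1}_k/P^i_j)}{\prod_{k\neq j}(1-P^i_k/P^i_j)}.
\end{equation}
The following theorem, which settled conjectures from \cite{GMSXZZ,RTV}, was obtained by symmetrizing them.

\begin{thm*}[Huq-Kuruvilla \cite{HK}]
The ring $QK_T(X)$ is presented by the Whitney relations
\begin{equation}\label{whitney}
\Lambda_y(\cS_i)*\Lambda_y(\cR_i)=\Lambda_y(\cS_{i+1})-y^{r_i}\frac{Q_i}{1-Q_i}\det(\cR_i)*\big(\Lambda_y(\cS_i)-\Lambda_y(\cS_{i-1})\big).
\end{equation}
It also has a presentation by a discrete Wronskian, and it is isomorphic to the quasimap ring of Koroteev-Pushkar-Smirnov-Zeitlin \cite{KPSZ}.
\end{thm*}

To state the extension, put
$$\cA=R(G\times T)[q^{\pm1}][[Q_1,\dots,Q_n]],\qquad \cK=K_T(X)[q^{\pm1}][[Q_1,\dots,Q_n]].$$
We call elements of $\cA$ \emph{Wilson lines}. A \emph{Kapranov class} is a product of Schur polynomials $\prod_is_{\lambda^i}(P^i)$ in which $\lambda^i$ has at most $v_i$ rows and $r_i$ columns. These classes restrict to an $R(T)$-basis of $K_T(X)$ \cite{Kap}, and we use this basis to regard $\cK$ as a submodule of $\cA$.

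Define $\cA_i$ in the same way as $\cA$, with $GL(v_i)$ replaced by $GL(1)\times GL(v_i-1)$. For $f\in\cA_i$, let $f_j(x)$ be the value of $f$ when the variable of $GL(1)$ is $x$ and those of $GL(v_i-1)$ are the $P^i_k$ with $k\neq j$. The \emph{$q$-Bethe relations} are the Wilson lines
\begin{equation}\label{qbethe}
\beta_i(f)=\sum_{j=1}^{v_i}\Big(f_j(P^i_j)\,A^+_{ij}-Q_i\,f_j(qP^i_j)\,A^-_{ij}\Big).
\end{equation}
The denominators cancel in the sum. Let $\cJ=\sum_i\beta_i(\cA_i)$.

For $2g-2+m>0$, let $\Omega_{g,m}(a_1,\dots,a_m)\in K_T(\Mb_{g,m})[[Q]]$ be the $K$-theoretic Gromov-Witten class, defined with stable maps. Let $\Omega^l_{g,m}$ be its analogue for quasimaps whose first $l$ markings are \emph{light}. This means that base points are allowed there, and that the insertions are Wilson lines. In both theories, $q$ in the $j$th argument stands for the $j$th cotangent line $L_j$ on $\Mb_{g,m}$.

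\begin{thm}\label{main}
\hfill
\begin{enumerate}
\item We have $\cA=\cK\oplus\cJ$. Write $\tau\mapsto\widehat\tau$ for the projection to $\cK$.
\item For all $g,m$ and $0\le l\le m$, all $\tau_j\in\cA$ and all $a_j\in\cK$,
$$\Omega^l_{g,m}(\tau_1,\dots,\tau_l,a_{l+1},\dots,a_m)=\Omega_{g,m}(\widehat\tau_1,\dots,\widehat\tau_l,a_{l+1},\dots,a_m).$$
\item There are no further relations: a Wilson line whose insertion always gives zero lies in $\cJ$.
\item At $q=1$, $\cJ$ becomes an ideal and $\tau\mapsto\widehat\tau$ becomes a ring isomorphism from $\cA/\cJ$ to $QK_T(X)$.
\end{enumerate}
\end{thm}

The theorem of \cite{HK} follows from the case $(g,m)=(0,3)$, and our proof does not use it. We also find that the quasimap and stable map products are equal, a point left open in the last remark of \cite{HK}. Part (2) is deduced from isomorphisms in the derived category (Propositions \ref{compare} and \ref{hecke}). Parts (1) and (2) hold for the flag bundle of any vector bundle on any smooth projective variety (Theorem \ref{bundles}).

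Our second result evaluates these classes at the Bethe roots. Define Bernoulli numbers by $t/(1-e^{-t})=\sum B_kt^k/k!$, and set
$$\varphi(y)=\sum_{k\ge0}\frac{B_k}{k!}\Li_{2-k}(y)\,z^{k-1}.$$
The logarithm of the Coulomb branch integrand is
\begin{equation}\label{action}
\cW=\sum_{k\geq0}z^{k-1}\cW_k=\sum_{i=1}^n\Big(\frac1z\sum_j\log Q_i\log P^i_j+\sum_{j,k}\varphi(P^i_j/P^{i+1}_k)-\sum_{j\ne k}\varphi(P^i_j/P^i_k)\Big).
\end{equation}
Here $\cW_0$ is the superpotential, and \eqref{bethe} is the exponentiated equation for its critical points. Let $H$ be the Hessian of $\cW_0$ in the coordinates $\log P^i_j$. Let $\cW^+(u)$ be the Taylor series of $\cW(Pe^u)$ in $u=(u^i_j)$, with the terms of degree at most two omitted from $\cW_0$ and the constant term omitted from $\cW_1$. With $q=e^z$, define
\begin{equation}\label{rho}
\Delta=e^{-2\cW_1}\det H,\qquad
\rho(\tau;z)=q^{(v_1+\dots+v_n)/24}\exp\Big(-\frac z2\,\partial_u^{\,t}H^{-1}\partial_u\Big)\Big[\tau(Pe^u)e^{\cW^+(u)}\Big]_{u=0}.
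\end{equation}
For a character $\tau$, this is a power series $\tau(P)+O(z)$. Each of its coefficients is a finite sum of rational functions of $P$ and $\Lambda$, and $\Delta$ is rational as well.

Let $\F=\mathbb{Q}(\Lambda_1,\dots,\Lambda_N)$. A fixed point $\alpha\in X^T$ is a chain of subsets $\alpha_1\subset\dots\subset\alpha_{n+1}=\{1,\dots,N\}$ with $|\alpha_i|=v_i$. It determines a solution $P_\alpha$ of \eqref{bethe} over $\F[[Q]]$, in which the $P^i_j$ reduce modulo $Q$ to the $\Lambda_b$ with $b\in\alpha_i$. Let $\Delta_\alpha$ and $\rho_\alpha$ be the values of \eqref{rho} at $P_\alpha$. Let $e_\alpha$ be the $\F[[Q]]$-linear combination of Kapranov classes with $e_\alpha(P_{\alpha'})=\delta_{\alpha\alpha'}$. Define $c_{\alpha,k}$ and $E_{\alpha\alpha'}$ by
\begin{equation}\label{edge}
\rho_\alpha(1;z)=\exp\Big(-\sum_{k\ge1}c_{\alpha,k}z^k\Big),\qquad
E_{\alpha\alpha'}(z,z')=\frac{\delta_{\alpha\alpha'}\Delta_\alpha-\sum_{\gamma}\Delta_\gamma\,\rho_\alpha(e_\gamma;z)\rho_{\alpha'}(e_\gamma;z')}{z+z'}.
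\end{equation}

\begin{thm}\label{formula}
For all $g,m$ and all Wilson lines $\tau_j$, the Chern character of $\Omega_{g,m}(\widehat\tau_1,\dots,\widehat\tau_m)$ in $H^*(\Mb_{g,m})\otimes\F[[Q]]$ is
\begin{equation}\label{graphs}
\sum_{\Gamma}\sum_{\alpha}\frac{1}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big[\prod_{w}\Delta_{\alpha(w)}^{g(w)-1}e^{\sum_kc_{\alpha(w),k}\kappa_k(w)}\prod_{j=1}^m\rho_{\alpha(j)}(\tau_j;\psi_j)\prod_{\{h,h'\}}E_{\alpha(h)\alpha(h')}(\psi_h,\psi_{h'})\Big].
\end{equation}
Here $\Gamma$ runs over stable graphs of type $(g,m)$, with vertices $w$, edges $\{h,h'\}$ and gluing map $\xi_\Gamma$. The function $\alpha$ assigns a Bethe root to each vertex, and hence to each leg and half-edge. The $\kappa_k$ are the Arbarello-Cornalba classes.
\end{thm}

Since $\Mb_{0,m}$ is a smooth projective variety, integrating \eqref{graphs} against its Todd class gives all genus zero invariants $\sum_dQ^d\langle a_1,\dots,a_m\rangle_{0,m,d}$, and so the big quantum $K$-ring. In positive genus the Chern character loses some information, as we explain in Remark \ref{limit}.

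\subsection*{Connection to other work}
Another proof of the Whitney presentation is given by Amini, Huq-Kuruvilla, Mihalcea, Orr and Xu \cite{AHMOX}. The closest predecessor of Theorem \ref{main} is the work of Sinha-Zhang \cite{SZ}. For Grassmannians and a fixed domain curve, they compare Quot schemes with stable maps using Kapranov classes, and they construct the map $\tau\mapsto\widehat\tau$ at $q=1$. When there are no light markings, the numerical invariants of the two theories are compared in all genera by the wall-crossing formula of Zhang-Zhou \cite{ZZ}.

Several of our tools are borrowed. Givental-Lee \cite{GL} compared stable maps with hyperquot schemes birationally in genus zero. The smoothness of such spaces after the ambient bundle is allowed to vary goes back to Laumon, and is used by Campbell \cite{Cam} for stable maps. For Grassmannians, Lemma \ref{window} is the familiar construction of windows, as in \cite{DS}. Our use of Hecke correspondences follows Braverman-Finkelberg \cite{BF}.

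The degree zero part of \eqref{graphs} is the Verlinde-type sum expected from gauge theory \cite{NS}; see \cite{DKZ} for partial flags. That some graph sum of this shape exists follows from the Givental-Teleman classification \cite{Giv,Tel}, and Givental \cite{GivIX} has a general expression for $K$-theoretic invariants in cohomological terms. The content of Theorem \ref{formula} is the evaluation \eqref{rho}. The idea of reading off an $R$-matrix from smooth curves is taken from the treatment of Verlinde bundles in \cite{MOPPZ}. Lemma \ref{sumint} is modelled on the asymptotics of Nahm sums \cite{GZ}.

\section{Quantum $K$-Classes and Field Theories}

\subsection{$K$-theoretic Gromov-Witten Classes}
We work over $\C$. Let $ft:\Mb_{g,m}(X,d)\to\Mb_{g,m}$ be the forgetful map, where $d_i=-\deg\cS_i$. Set
$$\Omega_{g,m}(a_1,\dots,a_m)=\sum_dQ^d\,ft_*\Big(\cO^{vir}\otimes\prod_jev_j^*a_j\Big).$$
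The virtual structure sheaf is the class of the structure sheaf of the derived moduli stack; see \cite{MR}. The quantum pairing and product are defined by $((a,b))=\Omega_{0,3}(a,b,1)$ and $((a*b,c))=\Omega_{0,3}(a,b,c)$.

\begin{thm}[Lee {\cite[\S\S3--4]{Lee}}]
The classes $\Omega_{g,m}$ are equivariant for permutations of the markings. Inserting $1$ is pullback along the map forgetting a marking. Their pullbacks along the gluing maps are obtained by inserting the inverse of the quantum pairing at the two branches of the node.
\end{thm}

We take Chern characters on $\Mb_{g,m}$ only, and keep $R(T)$ as scalars. Lee's theorem then says that $\ch\Omega$ is a cohomological field theory with unit, whose Frobenius algebra is $QK_T(X)$.

\subsection{Semisimple Field Theories}
Suppose the Frobenius algebra of a cohomological field theory with unit has a basis of orthogonal idempotents $e_\alpha$. Let $\chi_\alpha$ be the dual basis, and let $\Delta_\alpha^{-1}$ be the pairing of $e_\alpha$ with itself.

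\begin{thm}[Teleman \cite{Tel}; see {\cite[\S2]{PPZ}}]\label{teleman}
There is a series of endomorphisms $R(z)=1+O(z)$ such that the field theory is given by \eqref{edge} and \eqref{graphs}, with $\chi_\alpha(R(z)^{-1}a)$ in place of $\rho_\alpha(a;z)$.
\end{thm}

We apply this over the algebraic closure of the fraction field of $\F[[Q]]$, which is abstractly isomorphic to $\C$.

\subsection{Proof Strategy}
We replace the trivial bundle $\C^N$ on the domain curve by a variable bundle. The spaces of stable maps and quasimaps then become smooth and birational to each other, in every genus, so they can be compared without virtual techniques. The two halves of \eqref{qbethe} arise from the two projections of a Hecke correspondence. This gives Theorem \ref{main}.

That theorem lets us compute $\Omega_{g,m}$ over smooth curves by localization on hyperquot schemes. The answer is a $q$-hypergeometric sum, which we identify with \eqref{rho}. Theorem \ref{teleman} extends the result to nodal curves.

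\section{Stable Maps vs Quasimaps}

\subsection{Moduli with a Variable Bundle}
Let $\fB$ be the smooth stack of prestable $m$-pointed curves $(C,p_1,\dots,p_m)$ of genus $g$ with a vector bundle $E$ of rank $N$. We always work over a quasi-compact open substack. Let $\fX=[V/(G\times GL(N))]$. It classifies chains of vector bundles $S_1\to\dots\to S_{n+1}$ of ranks $v_i$, and the chains of subbundles form the open substack $[X/GL(N)]$.

A \emph{modification} of $C$ is a map $c:C'\to C$ of pointed prestable curves with $Rc_*\cO_{C'}=\cO_C$. Thus $c$ contracts some trees of rational curves. Consider a modification together with a chain
$$S_1\to\dots\to S_n\to S_{n+1}=c^*E,\qquad\deg S_i=-d_i\quad(i\le n).$$
A \emph{base point} is a point where some arrow is not injective on fibers. We define two stacks of such data over $\fB$.
\begin{itemize}
\item In $\cM_d$ there are no base points, and $C'\to Fl(E)$ is a stable map.
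\item In $\cQ^l_d$ the base points are finite in number and avoid the nodes and $p_{l+1},\dots,p_m$. Moreover $\omega_{C'}(\sum_{j>l}p_j)\otimes\bigotimes_{i\le n}(\det S_i)^{-\epsilon}$ is $c$-ample for all small $\epsilon>0$.
\end{itemize}
In the second case $c$ is an isomorphism near $p_1,\dots,p_l$, since a tree contracted to one of them would have an unstable leaf. Both stacks contain the open substack $\mathcal{U}_d$ where $C'=C$ is smooth and there are no base points. It is representable over $\fB$.

\begin{lem}\label{moduli}
The stacks $\cM_d$ and $\cQ^l_d$ are smooth, and $\mathcal{U}_d$ is dense in both. They are proper and of Deligne-Mumford type over $\fB$. Evaluation at the light markings is a smooth map $\cQ_d^l\to\fX^l$.
\end{lem}

\begin{proof}
Since $Rc_*\cO=\cO$, a deformation of $C'$ induces a unique deformation of $c$, and a deformation of $c^*E$ descends uniquely. So both stacks are \'etale over the stack of maps from prestable curves to $\fX$. The pullback to $C'$ of the tangent complex of $\fX$ is
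$$\mathbb{T}=\Big[\bigoplus_{i\le n+1}\End(S_i)\to\bigoplus_{i\le n}\Hom(S_i,S_{i+1})\Big],$$
in degrees $-1$ and $0$. Its differential is surjective away from the base points, so its cokernel has finite support. Hence $\mathbb{H}^1(C',\mathbb{T}\otimes M)=0$ for every line bundle $M$. It follows that both stacks are smooth over the stack of prestable curves $C'$, and that evaluation at any collection of distinct smooth points is smooth.

In particular, the locus where $C'$ is smooth is dense. The non-injective chains have codimension at least two in $V$. Evaluating at a moving point shows that the locus with a base point has codimension at least one. So $\mathcal{U}_d$ is dense.

Among maps of prestable curves, being a modification is an open condition. It is also preserved by specialization. Indeed, the limit has degree one over each component of $C$. Add sections making $C$ stable, at points over which the limit map is an isomorphism. By separatedness of the moduli of stable curves, $c$ is then the stabilization map. So $\cM_d$ is closed in a relative space of stable maps, and is proper.

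For $\cQ_d^l$, work locally on $\fB$ and choose an embedding $C\subset\mathbb{P}^r$ and a subbundle inclusion $E(-1)\subset\cO^{N'}$. Then $c$ and the bundles $S_i\otimes c^*\cO(-1)$ define a quasimap to $\mathbb{P}^r\times Fl(v_1,\dots,v_n;N')$, with markings $p_{l+1},\dots,p_m$. Polarize the first factor by $\cO(3)$ and the second by a sufficiently small positive rational multiple of $\bigotimes\det\cS_i^{-1}$. The stable quasimaps of a given degree for this polarization form a proper Deligne-Mumford stack \cite[\S7.1]{CKM}. Stability forbids base points in the first factor, and otherwise reduces to our conditions. Our stack is cut out by closed conditions: the map to $\mathbb{P}^r$ is a pointed modification of $C$, and $S_n$ maps into $c^*E$.
\end{proof}

Let $a_j$ be perfect complexes on $[X/GL(N)]$ and $\tau_j$ perfect complexes on $\fX$. We write
$$\Phi_d(a_1,\dots,a_m)\qquad\text{and}\qquad\Phi^l_d(\tau_1,\dots,\tau_l,a_{l+1},\dots,a_m)$$
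for the derived pushforwards to $\fB$, from $\cM_d$ and $\cQ_d^l$, of the tensor products of their pullbacks by the evaluation maps.

Make the derived base change along the map $\Mb_{g,m}\times BT\to\fB$ given by $E=\C^N\otimes\cO$. The obstructions vanished in the proof above, so our stacks are \'etale over the derived stack of maps to $\fX$. Their base changes are therefore \'etale over the derived stacks of maps to $X$ and to $[V/G]$. Thus $\cM_d$ becomes the derived stack of stable maps, and $\cQ^0_d$ becomes that of stable quasimaps \cite{CKM}. Pushforward commutes with derived base change, so $\sum_dQ^d[\Phi_d]$ pulls back to $\Omega_{g,m}$. In the same way $\sum_dQ^d[\Phi^l_d]$ pulls back to the virtual pushforward from quasimaps with $l$ light markings. This is the class $\Omega^l_{g,m}$, which we extend linearly to $\cA$ and $\cK$.

\subsection{Birational Invariance}

\begin{lem}\label{birational}
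Let $f:Y\to Z$ and $f':Y'\to Z$ be proper maps of Deligne-Mumford type between algebraic stacks of finite type. Suppose $Y$ and $Y'$ have rational singularities, and share a dense open substack $U$ over $Z$ which is representable over $Z$. Then $Rf_*\cO_Y\cong Rf'_*\cO_{Y'}$.
\end{lem}

\begin{proof}
Let $\widetilde Y$ be a functorial resolution of the closure of $U$ in $Y\times_ZY'$. Over a scheme chart of $Y$, it is a smooth Deligne-Mumford stack. Its coarse space has quotient singularities, hence rational singularities, and is proper and birational over the chart. So the derived pushforward of $\cO_{\widetilde Y}$ is $\cO_Y$. The same holds for $Y'$.
\end{proof}

A quasimap does not determine a flag at a light marking, so we must add one. Let $\widetilde V\subset V\times X$ be the locus where the image of each $S_i$ in $\C^N$ lies in $\cS_i$. It is built in stages, for $i=n,\dots,1$. Given $S_{i+1}\to\cS_{i+1}$, we pass to the Grassmann bundle of subspaces $\cS_i\subset\cS_{i+1}$, and take the derived zero locus of $S_i\to\cS_{i+1}/\cS_i$. Let $\pi:\widetilde V\to V$ be the projection, and let $\Sch_\lambda$ denote a Schur functor.

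\begin{lem}\label{window}
The scheme $\widetilde V$ is an irreducible variety with rational singularities, and $\pi$ is an isomorphism over the injective chains. For each Kapranov class there is a $G\times GL(N)$-equivariant isomorphism
$$R\pi_*\bigotimes_i\Sch_{\lambda^i}(\cS_i)\cong\bigotimes_i\Sch_{\lambda^i}(S_i).$$
\end{lem}

\begin{proof}
An injective chain determines the flag, so $\pi$ is an isomorphism over such chains. Consider representations of the equioriented quiver
$$\C^{v_1}\to\dots\to\C^{v_n}\to\C^N\to\C^{N-v_1}\to\dots\to\C^{N-v_n}.$$
Those in which the last $n$ arrows are surjective form a principal bundle over $V\times X$, by taking $\cS_j=\ker(\C^N\to\C^{N-v_j})$. The preimage of $\widetilde V$ is the set where each composite $\C^{v_i}\to\C^{N-v_j}$ has rank at most $\max(v_i-v_j,0)$. Over an injective chain these ranks are attained, and all other composites have maximal rank.

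Orbit closures for an equioriented quiver of type $A$ are defined by the rank inequalities for composites \cite{AD}, and have rational singularities \cite{ADK}. So the reduced preimage of $\widetilde V$ is open in an orbit closure. It follows that $\widetilde V_{red}$ is irreducible of dimension $\dim V$, with rational singularities. This is the expected dimension, so $\widetilde V$ is a classical local complete intersection. It is generically reduced, hence reduced.

We compute the pushforward one stage at a time, starting from $i=1$. The Koszul complex of stage $i$ has the terms $\Sch_\mu(S_i)\otimes\Sch_{\mu'}(\cR_i^\vee)$ in degree $-|\mu|$, where $\mu$ runs over the $v_i\times r_i$ rectangle and $\mu'$ is its transpose. For $\lambda$ and $\mu$ in this rectangle, Kapranov \cite{Kap} showed that the pushforward of $\Sch_\lambda(\cS_i)\otimes\Sch_{\mu'}(\cR_i^\vee)$ from the Grassmann bundle is $\cO[-|\lambda|]$ if $\lambda=\mu$, and zero otherwise. So stage $i$ replaces $\Sch_{\lambda^i}(\cS_i)$ by $\Sch_{\lambda^i}(S_i)$. The other factors are unchanged, by the projection formula.
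\end{proof}

\begin{prop}\label{compare}
Let $\tau_1,\dots,\tau_l$ be the bundles on $\fX$ given by Kapranov classes, and let $a_1,\dots,a_l$ be their restrictions to $[X/GL(N)]$. Then
$$\Phi^l_d(\tau_1,\dots,\tau_l,a_{l+1},\dots,a_m)\cong\Phi_d(a_1,\dots,a_m).$$
\end{prop}

\begin{proof}
Let $\widetilde\cQ\to\cQ^l_d$ be the pullback of $[\widetilde V/(G\times GL(N))]^l\to\fX^l$. By Lemmas \ref{moduli} and \ref{window}, $\widetilde\cQ$ has rational singularities and contains $\mathcal{U}_d$ as a dense open substack. Both $\widetilde\cQ$ and $\cM_d$ are proper over the fiber product $Z$ of the $m$ flag bundles $Fl(E|_{p_j})$ over $\fB$. By Lemma \ref{birational}, their structure sheaves have isomorphic pushforwards to $Z$. Tensor with the $a_j$ and push forward to $\fB$. From $\cM_d$ we obtain the right side. From $\widetilde\cQ$ we obtain the left side, by Lemma \ref{window} and flat base change.
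\end{proof}

\section{Hecke Correspondences and the Bethe Ansatz}

Fix $i$. Let $Z^+\to\fX$ classify lines $\ell^+\subset S_i$ that map to zero in $S_{i+1}$. Let $Z^-\to\fX$ classify quotient lines $S_i\to\ell^-$ that vanish on $S_{i-1}$, where $S_0=0$. Each is the zero locus of a section on a projective bundle. The section is transverse, since it is linear and surjective in the coordinates of $V$.

Let $f$ be a representation of $GL(1)\times GL(v_i-1)\times\prod_{k\ne i}GL(v_k)$, where $k\le n+1$, on which $GL(1)$ acts with weight $s$. It defines a bundle on $Z^+$ using the pair $(\ell^+,S_i/\ell^+)$, and a bundle on $Z^-$ using the pair $(\ell^-,\ker(S_i\to\ell^-))$. Let $K^\pm(f)$ be their derived pushforwards to $\fX$. The Koszul resolutions and the localization formula on projective space give
\begin{equation}\label{classes}
[K^\pm(f)]=\sum_jf_j(P^i_j)A^\pm_{ij},\qquad\text{so that}\qquad\beta_i(f)=[K^+(f)]-Q_iq^s[K^-(f)].
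\end{equation}

\begin{prop}\label{hecke}
Let $l\geq1$, and let $d'$ be obtained from $d$ by lowering $d_i$ by one. For any choice of the remaining insertions,
$$\Phi^l_d(K^+(f),\dots)\cong L_1^s\otimes\Phi^l_{d'}(K^-(f),\dots).$$
\end{prop}

\begin{proof}
Let $\mathcal{Z}$ classify pairs $S^+\in\cQ^l_d$ and $S^-\in\cQ^l_{d'}$ on the same curve which differ only in the $i$th bundle, where $S_i^+\subset S_i^-$ has quotient a line bundle $\ell^-$ on the section $p_1$. Such a change does not affect the nodes, the other markings or the contracted components. So one chain satisfies the stability conditions if and only if the other does.

Given $S^-$, the subsheaf $S_i^+$ is the kernel of a quotient $S_i^-|_{p_1}\to\ell^-$. It receives the map from $S_{i-1}$ exactly when $S_{i-1}|_{p_1}\to\ell^-$ vanishes. Hence $\mathcal{Z}=\cQ^l_{d'}\times_\fX Z^-$.

Given $S^+$, the sheaf $S_i^-\subset S_i^+(p_1)$ is determined by the line $\ell^+=\ell^-\otimes L_1$ in $S_i^+|_{p_1}$. The map to $S_{i+1}$ extends to $S_i^-$ exactly when it kills $\ell^+$. Hence $\mathcal{Z}=\cQ^l_d\times_\fX Z^+$.

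On $\mathcal{Z}$ we also have $S_i^+|_{p_1}/\ell^+\cong\ker(S_i^-|_{p_1}\to\ell^-)$. So the two bundles defined by $f$ differ by $L_1^s$, while the other insertions agree. Push forward to $\fB$ through the two projections, using flat base change along the evaluation maps.
\end{proof}

\section{Presentations}

\subsection{Completeness of the Relations}
Put $C_i(t)=\prod_j(t-P^i_j)$ and $D_i=\det S_{i+1}/\det S_i$, and let
$$F_i(t)=C_{i+1}(t)+(-1)^{r_i}Q_iD_i\,t^{v_i-v_{i-1}}C_{i-1}(t).$$
If either $q=1$ or $Q=0$, then $\beta_i$ is $\cA$-linear, and clearing monomials in \eqref{qbethe} gives
\begin{equation}\label{residue}
\beta_i(x^s)=\frac{(-1)^{r_i+1}}{D_i}\sum_j\frac{(P^i_j)^{s-1}F_i(P^i_j)}{C_i'(P^i_j)}.
\end{equation}
For $s\ge1$ the sum is the coefficient of $t^{-s}$ in the expansion of $F_i/C_i$ at infinity. The elements $x,\dots,x^{v_i}$ form a basis of $\cA_i$ over $\cA$. So in either specialization, $\cJ$ is the ideal generated by the coefficients of the remainders of the $F_i$ on division by the $C_i$.

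\begin{proof}[Proof of Theorem \ref{main}]
At $Q=0$ the relations say that $C_i$ divides $C_{i+1}$. This is the classical Whitney presentation of $K_T(X)$. So every Wilson line is congruent to an element of $\cK+\cJ$ modulo the Novikov variables. Iterating gives $\cA=\cK+\cJ$.

By Proposition \ref{hecke} and \eqref{classes}, inserting an element of $\cJ$ at a light marking gives zero. By Proposition \ref{compare}, $\Omega^l_{g,m}=\Omega_{g,m}$ when all the insertions lie in $\cK$. Parts (1), (2) and (3) therefore follow if every nonzero $a\in\cK$ has a nonzero insertion in some $\Omega_{g,m}$.

Write $a=\sum Q^da_d(q)$, and choose $d$ minimal with $a_d\ne0$. Choose a fixed point $\alpha$ with $a_d|_\alpha\neq0$. Since $\Mb_{0,m}(X,0)=\Mb_{0,m}\times X$, the coefficient of $Q^d$ in $\ch\Omega_{0,m}(a,\cO_\alpha,1,\dots,1)$ is $a_d|_\alpha(e^{\psi_1})$. This is nonzero for large $m$, because $\psi_1^{m-3}\neq0$.

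For (4), take $g=0$ and $l=m=3$. The moduli space is the hyperquot scheme of $\mathbb{P}^1$, and the $K$-theory class of $\tau(S|_p)$ on it does not depend on $p\in\mathbb{P}^1$. Hence
$$((\widehat\tau_1*\widehat\tau_2,\widehat\tau_3))=\Omega^3_{0,3}(\tau_1,\tau_2,\tau_3)=\Omega^3_{0,3}(\tau_1\tau_2,1,\tau_3)=((\widehat{\tau_1\tau_2},\widehat\tau_3)).$$
The quantum pairing is nondegenerate, so $\tau\mapsto\widehat\tau$ is multiplicative at $q=1$.
\end{proof}

\subsection{The Whitney and Wronskian Presentations}
Set $q=1$ and $t=-1/y$. The condition that $C_i$ divides $F_i$ says that
\begin{equation}\label{threeterm}
\Lambda_y(\cS_i)*R_i(y)=\Lambda_y(\cS_{i+1})+Q_iy^{r_i}\widehat D_i*\Lambda_y(\cS_{i-1})
\end{equation}
for a polynomial $R_i(y)$ of degree $r_i$. Its leading coefficient must be $\widehat D_i$. For $k\le r_i$, the coefficient of $y^k$ in $\Lambda_y(S_{i+1})/\Lambda_y(S_i)$ is $\sum_j(-1)^je_{k-j}(P^{i+1})h_j(P^i)$. This is a combination of Kapranov classes, so its image in $QK_T(X)$ is $\wedge^k\cR_i$. Dividing \eqref{threeterm} by $\Lambda_y(\cS_i)$ now gives
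$$R_i(y)=\Lambda_y(\cR_i)+Q_iy^{r_i}\widehat D_i,\qquad(1-Q_i)\widehat D_i=\det\cR_i.$$
With these substitutions \eqref{threeterm} becomes \eqref{whitney}. As in \cite{HK}, solving the three-term recursion \eqref{threeterm} expresses $\Lambda_y(\C^N)$ as a tridiagonal determinant, which is the Wronskian presentation.

\subsection{The Quasimap Ring}
The quasimap ring is built from quasimaps from $\mathbb{P}^1$ with relative points. These are our spaces for $(g,m)=(0,3)$, and the relative points are the markings that are not light. Its three-point function, gluing operator and tautological classes are given by the cases $l=0,1,2$ of Theorem \ref{main}:
$$\Omega^0_{0,3}(a,b,c)=((a*b,c)),\qquad\Omega^1_{0,3}(1,a,b)=((a,b)),\qquad\Omega^2_{0,3}(\tau,1,a)=((\widehat\tau,a)).$$
So when indices are raised by the two-point function in both theories, the two products on $K_T(X)[[Q]]$ are equal, and $\widehat\tau$ is the quantum tautological class.

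\subsection{Flag Bundles}
Let $E$ be any vector bundle of rank $N$ on a smooth projective variety $Y$, and fix $\gamma\in H_2(Y)$. Replace $R(T)$ by $K(Y)$, the $\Lambda_k$ by the Chern roots of $E$, and $K_T(X)$ by $K(Fl(E))$. Define $\Omega_{g,m}$ by pushing forward from stable maps to $Fl(E)$ to the Grothendieck group of coherent sheaves on $\Mb_{g,m}(Y,\gamma)$. Define $\Omega^l_{g,m}$ by derived base change of $\cQ^l_d$ along the map $\Mb_{g,m}(Y,\gamma)\to\fB$ that pulls back $E$. The variable $q$ now acts by the cotangent lines of $\Mb_{g,m}(Y,\gamma)$. The degrees $d_i$ are bounded below, so these are Laurent series in $Q$.

\begin{thm}\label{bundles}
With these definitions, parts (1) and (2) of Theorem \ref{main} hold for $Fl(E)$.
\end{thm}

\begin{proof}
The proof that $\cA=\cK+\cJ$ works over $R(GL(N))$ and over $K(Y)$. So the projection $\tau\mapsto\widehat\tau$ is defined over $R(GL(N))\subset R(T)$. After extending scalars to $K(Y)$ it still fixes $\cK$ and kills $\cJ$, which gives (1).

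A stable map to $Fl(E)$ is the same as a stable map $C\to Y$ together with a point of $\cM_d$ over it. This identification respects derived structures, since $Rc_*\cO=\cO$ identifies the deformation complexes of $C\to Y$ and $C'\to Y$. So (2) follows by pulling back Propositions \ref{compare} and \ref{hecke}.
\end{proof}

\section{Smooth Curves and the Vertex Function}

Fix $\alpha\in X^T$, and label the variables $P^i_b$ by the set $A=\{(i,b):i\le n,\ b\in\alpha_i\}$. For $k\in\mathbb{N}^A$ put $d^i_b=\sum_{i'\ge i}k_{(i',b)}$, $d^{n+1}_b=0$ and $d_i=\sum_bd^i_b$. Write $(y;q)_d=\prod_{s=0}^{d-1}(1-q^sy)$, with the usual extension to $d<0$. The vertex function is
$$I_\alpha(\tau;q)=\sum_{k\in\mathbb{N}^A}Q^d\,\tau(\Lambda_bq^{d^i_b})\prod_{i=1}^n\frac{\prod_{b,b'\in\alpha_i}(q\Lambda_b/\Lambda_{b'};q)_{d^i_b-d^i_{b'}}}{\prod_{b\in\alpha_i,\,b'\in\alpha_{i+1}}(q\Lambda_b/\Lambda_{b'};q)_{d^i_b-d^{i+1}_{b'}}}.$$
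We set $q=e^z$ and expand it in $\F((z))[[Q]]$. Letting $y$ run over the weights of $T^*_\alpha X$, define
$$\log I_\alpha(1;e^z)=-\sum_jt_{\alpha,j}z^j,\qquad\Delta^0_\alpha=\prod_y(1-y),\qquad\nu_\alpha(z)=\sum_{j\ge1}\nu_{\alpha,j}z^j=\sum_y\sum_{k\ge2}\frac{B_k}{k!}\Li_{2-k}(y)z^{k-1}.$$
Let $\pi:\cC\to M_{g,m}$ be the universal smooth curve. Put $\widetilde\kappa_j=\pi_*(c_1(\omega_\pi)^{j+1})$ and $\nu_{\alpha,0}=0$.

\begin{prop}\label{smooth}
The ratio $I_\alpha(\tau;e^z)/I_\alpha(1;e^z)$ is a power series in $z$, and on $M_{g,m}$ we have
$$\ch\Omega^m_{g,m}(\tau_1,\dots,\tau_m)=\sum_\alpha(\Delta^0_\alpha)^{g-1}\exp\Big(\sum_{j\ge0}(t_{\alpha,j}-\nu_{\alpha,j})\widetilde\kappa_j\Big)\prod_{j=1}^m\frac{I_\alpha(\tau_j;e^{\psi_j})}{I_\alpha(1;e^{\psi_j})}.$$
\end{prop}

\begin{proof}
\emph{Localization.} Over $M_{g,m}$, with all markings light, the moduli space is the relative hyperquot scheme. We apply virtual localization \cite{Qu}, if necessary after passing to a finite \'etale cover of $M_{g,m}$ by a scheme. A fixed chain has the form $S_i=\bigoplus_{b\in\alpha_i}\Lambda_b\cO(-D^i_b)$, where $D^{n+1}_b=0$ and $D^i_b-D^{i+1}_b$ is effective of some degree $k_{(i,b)}$. So the fixed components are the products $\prod_{a\in A}\Sym^{k_a}\cC$ over $M_{g,m}$. The relative virtual tangent class is
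$$\sum_{i=1}^nR\pi_*\big(\Hom(S_i,S_{i+1})-\End(S_i)\big).$$
This is $T_\alpha X\otimes R\pi_*\cO$ plus a sum of terms
\begin{equation}\label{terms}
\pm\frac{\Lambda_{b'}}{\Lambda_b}\big(R\pi_*\cO(D)-R\pi_*\cO\big),
\end{equation}
where $D$ is a difference of two of our divisors. The terms with $b=b'$ add up to the relative tangent bundle of the fixed component. So its virtual structure sheaf is its structure sheaf.

If $\mathbb{E}$ is the Hodge bundle, the summand $T_\alpha X\otimes R\pi_*\cO$ contributes $\prod_y\Lambda_{-1}(y\mathbb{E})/(1-y)$. On smooth curves, Grothendieck-Riemann-Roch gives $\ch_j\mathbb{E}=B_{j+1}\widetilde\kappa_j/(j+1)!$ for $j\geq1$. Since $\log(1-ye^x)=\log(1-y)-\sum_{j\geq1}\Li_{1-j}(y)x^j/j!$, this contribution has Chern character $(\Delta_\alpha^0)^{g-1}\exp(-\sum\nu_{\alpha,j}\widetilde\kappa_j)$.

\emph{The integrand.} The rest is a universality argument in the spirit of \cite{EGL}. The bundles $S_i$ split on the fixed locus, so we may take each $\tau_j$ to be a monomial in the $P^i_b$. Apply Grothendieck-Riemann-Roch to the fixed component. Then pull back to $\cC^\Pi$ and divide by $\prod k_a!$, where $\Pi$ is a set with $k_a$ elements of color $a$.

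For $\sigma\in\Pi$ let $x_\sigma$ be the corresponding point and $\psi_\sigma$ its cotangent class. Let $\delta_{\sigma\sigma'}$ and $\delta_{\sigma j}$ be the classes of the loci $x_\sigma=x_{\sigma'}$ and $x_\sigma=p_j$. They satisfy $\delta^2=-\psi\delta$. In \eqref{terms} we have $D=\sum\epsilon_\sigma x_\sigma$, where $\epsilon_\sigma$ depends only on the color of $\sigma$. Expanding $e^D-1$ over nonempty subsets $\Pi'\subset\Pi$ gives
\begin{equation}\label{grr}
\ch\big(R\pi_*\cO(D)-R\pi_*\cO\big)=\sum_{\Pi'}\frac1{|\Pi'|}\sum_{\sigma\in\Pi'}\frac{\psi_\sigma}{e^{\psi_\sigma}-1}\prod_{\sigma'\in\Pi'}\frac{1-e^{-\epsilon_{\sigma'}\psi_\sigma}}{\psi_\sigma}\prod_{\sigma'\in\Pi'\setminus\sigma}\delta_{\sigma\sigma'}.
\end{equation}
The integrand is a product of multiplicative classes of the terms \eqref{terms} and of the classes $\ch\tau_j$. Each $\ch\tau_j$ is a constant times the exponential of a linear form in the $\delta_{\sigma j}$. Using \eqref{grr}, we regard the integrand as a power series in independent variables $\psi$ and $\delta$.

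A monomial determines a graph on $\Pi\sqcup\{1,\dots,m\}$, with an edge for each factor $\delta$. The integrand is a product of one constant for each vertex and the exponential of a sum of connected monomials. The coefficients of these monomials depend only on the colors and markings of the vertices involved. Hence the coefficient of any monomial in the integrand is the product of the coefficients of its connected components.

\emph{Pushforward.} Consider a connected component with $k$ vertices in $\Pi$, $e$ edges and total degree $s$. Restricting to the diagonal cut out by a spanning tree shows that its pushforward is
\begin{equation}\label{rule}
(-1)^{e-k+1}\widetilde\kappa_{s-k}\ \text{ if it contains no marking},\qquad(-1)^{e-k}\psi_j^{s-k}\ \text{ if it contains only $p_j$}.
\end{equation}
It is zero if it contains two markings, and $\widetilde\kappa_{-1}=0$. By the exponential formula, the sum over all components belonging to $\alpha$ is
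$$\exp\Big(\sum_{j\ge-1}t'_j\widetilde\kappa_j\Big)\prod_{j=1}^m\phi(\tau_j;\psi_j).$$
Here $t'_j\in\F[[Q]]$ and $\phi(\tau;z)\in\F[[Q,z]]$ are the sums over connected graphs of the two types in \eqref{rule}.

\emph{Identification.} Take one marking, substitute $\psi=z$ and $\delta=-z$ in the integrand, and divide by $(-z)^{|\Pi|}\prod k_a!$. On a connected component the substitution and the division by $(-z)^k$ give $(-1)^{e-k}z^{s-k}$. This is \eqref{rule} with $\widetilde\kappa_j$ replaced by $-z^j$, including for $j=-1$, and $\psi_1$ replaced by $z$. So the total is $\exp(-\sum t'_jz^j)\phi(\tau;z)$.

On the other hand, the substitution turns \eqref{grr} into $(q^{-\deg D}-1)/(1-q)$. Thus the terms \eqref{terms} with $b\ne b'$ give the corresponding Pochhammer symbols in $I_\alpha$. The Todd class of $\Sym^k\cC$ becomes $\prod_{s=1}^k(-sz)/(1-q^s)$, and dividing by $k!(-z)^k$ leaves $1/(q;q)_k$. The class $P^i_b$ becomes $\Lambda_bq^{d^i_b}$. So the total is also $I_\alpha(\tau;e^z)$. Since $\phi(1;z)=1$, we conclude that $t'_j=t_{\alpha,j}$ and $\phi(\tau;z)=I_\alpha(\tau;e^z)/I_\alpha(1;e^z)$.
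\end{proof}

\section{The Coulomb Branch Integral}

\subsection{Sums and Gaussian Integrals}
Let $W=\sum_{k\geq0}z^{k-1}W_k(u)$, and let $u^*$ be a nondegenerate critical point of $W_0$. The formal Gaussian integral at $u^*$ is
$$\int he^W=e^{W_0(u^*)/z}D^{-1/2}\langle h\rangle,\qquad D=e^{-2W_1(u^*)}\det W_0''(u^*),$$
where $\langle h\rangle$ is defined as in \eqref{rho}, without the power of $q$. Such integrals may be differentiated with respect to parameters under the integral sign, and are invariant under translating a variable by $z$. These standard rules are algebraic identities among Taylor coefficients, and follow from Laplace's method.

The operator $y\partial_y$ lowers the index of a polylogarithm. So the definition of $\varphi$ gives
\begin{equation}\label{shift}
\varphi(y/q)=\varphi(y)+\log(1-y).
\end{equation}
Let $u_a$ and $Y_a$ be variables indexed by $A$. Let $U\in\F[[u,z]]$ satisfy $U(0,z)=0$ and $U(u,0)=O(u^2)$. For $h\in\F[[u,z]]$ put
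$$Z^\epsilon(h)=\sum_{k\in\mathbb{N}^A}\prod_a\frac{Y_a^{k_a}}{(q;q)_{k_a}}\,\big(he^{\epsilon U/z}\big)\big|_{u=kz},\qquad
W^\epsilon=\sum_a\Big(\frac{u_a\log Y_a}z+\varphi(e^{u_a})\Big)+\frac{\epsilon U}z.$$
The critical point equations are $1-e^{u_a}=Y_a\exp(\epsilon\,\partial_aU(u,0))$. They have a unique solution over $\F[\epsilon][[Y]]$ that vanishes at $Y=0$, and $1-e^{u_a^*}$ is $Y_a$ times a unit. The Hessian is $\operatorname{diag}\big(e^{u_a}/(1-e^{u_a})\big)+\epsilon U''(u,0)$. Hence $D\in1+(Y)\F[\epsilon][[Y]]$, and the coefficients of $\langle h\rangle$ lie in $\F[\epsilon][[Y]][Y^{-1}]$.

\begin{lem}\label{sumint}
For $\epsilon=1$ and some $c\in\F[[Y]]$, we have
$$\frac{Z^\epsilon(h)}{Z^\epsilon(1)}=\frac{\langle h\rangle}{\langle1\rangle},\qquad\log Z^\epsilon(1)=\frac cz-\frac12\log D+\frac{|A|z}{24}+\log\langle1\rangle.$$
\end{lem}

\begin{proof}
We first prove both formulas at $\epsilon=0$. For the second it suffices to treat one variable. Then $e^{u^*}=D=1-Y$, and Euler's identity gives
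$$\log Z^0(1)=\sum_{s\ge1}\frac{Y^s}{s(1-q^s)}=-\frac{\Li_2(Y)}z-\frac12\log(1-Y)-\sum_{k\ge2}\frac{B_k}{k!}\Li_{2-k}(Y)z^{k-1}.$$
Replacing $Y$ by $qY$ multiplies $Z^0(1)$ by $1-Y$. The same holds for $\int e^{W^0}$, because \eqref{shift} and translation invariance give $\int(1-e^u)e^{W^0}=Y\int e^{W^0}$. So the difference of their logarithms is invariant under $Y\mapsto e^zY$. By induction on the order in $z$, its coefficients do not depend on $Y$.

The coefficients of positive powers of $z$ in the two logarithms are rational in $Y$, and we compare them as $Y\to\infty$. At infinity $\Li_0\to-1$, and $\Li_{-j}\to0$ for $j>0$. So the positive part of $\log Z^0(1)$ tends to $z/12$. In the integral the Hessian tends to $-1$, and the remaining exponent tends to $-u/2-z/12$. Thus $\log\langle1\rangle$ tends to $z/8-z/12=z/24$. This proves the second formula at $\epsilon=0$.

The operator $zY_a\partial_{Y_a}$ inserts $u_a$ in both the sum and the integral. Since their ratio is independent of $Y$, the first formula holds at $\epsilon=0$ for polynomial $h$. Each coefficient of $Y^kz^j$, on either side, depends on finitely many Taylor coefficients of $h$. So it holds for all $h$.

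Now treat $\epsilon$ as a formal variable, and apply this to each coefficient of $he^{\epsilon U/z}$. Differentiation under the integral sign gives
$$\frac{Z^\epsilon(h)}{Z^0(1)}=\frac{\int he^{W^\epsilon}}{\int e^{W^0}}.$$
So both formulas hold as power series in $\epsilon$. Each coefficient of $Y^kz^j$ in them is a polynomial in $\epsilon$. For $D$ and $\langle h\rangle$ this was noted above, and for the sums it holds because $U(kz,z)/z$ is divisible by $z$. We may therefore set $\epsilon=1$.
\end{proof}

\begin{prop}\label{saddle}
For every $\alpha$ and $\tau$,
$$\frac{I_\alpha(\tau;e^z)}{I_\alpha(1;e^z)}=\frac{\rho_\alpha(\tau;z)}{\rho_\alpha(1;z)},\qquad\Delta^0_\alpha\,e^{2t_{\alpha,0}}=\Delta_\alpha,\qquad t_{\alpha,j}-\nu_{\alpha,j}=c_{\alpha,j}\quad(j\ge1).$$
\end{prop}

\begin{proof}
Use the coordinates $u_{(i,b)}=\log(P^i_b/P^{i+1}_b)$. They differ from the $\log P^i_b$ by an affine change with determinant one. Let $\Theta(u,z)$ be the signed sum of the terms $\varphi$ in \eqref{action}, omitting the terms $\varphi(e^{u_a})$. It is regular at $u=0$, and $\Theta(0,z)=\sum_y\varphi(y)$, where $y$ runs over the weights of $T_\alpha^*X$. We can write
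$$\Theta(u,z)-\Theta(0,z)=\frac1z\Big(\sum_au_a\log\theta_a+U(u,z)\Big),$$
with $\theta_a\in\F^\times$ and with $U$ as in Lemma \ref{sumint}. Let $Y_{(i,b)}$ be $\theta_{(i,b)}$ times the product of the $Q_{i'}$ with $i'\le i$ and $b\in\alpha_{i'}$.

By \eqref{shift}, $1/(qy;q)_d=\exp(\varphi(q^dy)-\varphi(y))$ for $y\neq1$. Hence $I_\alpha(\tau;e^z)=Z^1(\tau)$. Also $\cW=W^1+\Theta(0,z)$, up to a multiple of $1/z$ that does not depend on $u$. So $u^*$ solves \eqref{bethe}, and it is the Bethe root $P_\alpha$. We obtain
$$\Delta_\alpha=\Delta_\alpha^0D,\qquad\rho_\alpha(\tau;z)=e^{|A|z/24+\nu_\alpha(z)}\langle\tau\rangle.$$
The proposition now follows from Lemma \ref{sumint}.
\end{proof}

\subsection{The Formula in All Genera}

\begin{proof}[Proof of Theorem \ref{formula}]
On $M_{g,m}$ we have $\widetilde\kappa_0=2g-2$, and $\kappa_k=\widetilde\kappa_k+\sum_j\psi_j^k$ for $k\geq1$. So Theorem \ref{main} and Propositions \ref{smooth} and \ref{saddle} give
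\begin{equation}\label{open}
\ch\Omega_{g,m}(\widehat\tau_1,\dots,\widehat\tau_m)\big|_{M_{g,m}}=\sum_\alpha\Delta_\alpha^{g-1}e^{\sum_kc_{\alpha,k}\kappa_k}\prod_j\rho_\alpha(\tau_j;\psi_j).
\end{equation}
For $a\in K_T(X)$, written in terms of Kapranov classes, put $\chi_\alpha(a)=a(P_\alpha)$. Modulo $Q$ these are the restrictions to the fixed points. So they form a basis of the dual space over $\F[[Q]]$, and the $e_\alpha$ are well defined. For $(g,m)=(0,3)$, equation \eqref{open} reads
$$((a*b,c))=\sum_\alpha\Delta_\alpha^{-1}\chi_\alpha(a)\chi_\alpha(b)\chi_\alpha(c).$$
Since $\chi_\alpha(1)=1$, the $e_\alpha$ are orthogonal idempotents with $((e_\alpha,e_\alpha))=\Delta_\alpha^{-1}$. Thus Theorem \ref{teleman} applies, and it remains to identify $R$.

Only the graph with no edges contributes on $M_{g,m}$. So \eqref{open} also holds with $\rho_\alpha(\tau;z)$ replaced by $\chi_\alpha(R(z)^{-1}\widehat\tau|_{q=e^z})$, and with the $c_{\alpha,k}$ changed accordingly. In any fixed degree, the classes $\psi_1,\psi_2,\kappa_1,\kappa_2,\dots$ satisfy no relations on $M_{g,2}$ once $g$ is large \cite{Loo}. Take $m=2$, $\tau_1=\tau$ and $\tau_2=e_\alpha$, and compare the pure powers of $\psi_1$ in the two expressions. This gives
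$$\chi_\alpha\big(R(z)^{-1}\widehat\tau|_{q=e^z}\big)=\rho_\alpha(\tau;z),$$
which proves the theorem.
\end{proof}

\begin{ex}
Let $X=\mathbb{P}^1$. The sum \eqref{graphs} is rational in $\Lambda$ and $Q$, and may be specialized to $\Lambda_1=\Lambda_2=1$. Then $(1-P)^2=Q$ and $\Delta=2P(1-P)$, and \eqref{rho} gives
$$\rho(1;z)=1+\Big(\frac18-\frac1{24P}-\frac1{16(1-P)}\Big)z+\cdots,\qquad\frac{\rho(P;z)}{\rho(1;z)}=P-\frac P4z+\cdots.$$
We find that $c_1(\Omega_{0,4}(\cO_{pt},\cO_{pt},\cO_{pt},\cO_{pt}))$ has degree $Q$. This reflects the one cross-ratio allowed by a map of degree one. We also find that $c_1(\Omega_{1,1}(1))$ has degree $\frac1{24(1-Q)}$. Its constant term agrees with the contribution $1+\mathbb{E}$ of constant maps.
\end{ex}

\begin{remark}\label{limit}
Theorem \ref{main} is an identity in integral $K$-theory, whereas Theorem \ref{formula} computes only the Chern character. The latter determines all genus zero invariants. It also determines the Euler characteristic of the pullback of $\Omega_{g,m}$ to any family of stable curves over a smooth projective variety. For $g>0$, the Euler characteristic on the stack $\Mb_{g,m}$ has further contributions from curves with automorphisms, and we do not compute these.
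\end{remark}

\begin{thebibliography}{99}
\bibitem{AD} S. Abeasis and A. Del Fra, \emph{Degenerations for the representations of an equioriented quiver of type $A_m$}, Boll. Un. Mat. Ital. Suppl. 2 (1980).
\bibitem{ADK} S. Abeasis, A. Del Fra and H. Kraft, \emph{The geometry of representations of $A_m$}, Math. Ann. 256 (1981).
\bibitem{AHMOX} K. Amini, I. Huq-Kuruvilla, L. C. Mihalcea, D. Orr and W. Xu, \emph{Toda-type presentations for the quantum K theory of partial flag varieties}, SIGMA 21 (2025), 098.
\bibitem{BF} A. Braverman and M. Finkelberg, \emph{Finite difference quantum Toda lattice via equivariant $K$-theory}, Transform. Groups 10 (2005).
\bibitem{Cam} J. Campbell, \emph{A resolution of singularities for the Drinfeld compactification by stable maps}, J. Algebraic Geom. 28 (2019).
\bibitem{CKM} I. Ciocan-Fontanine, B. Kim and D. Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014).
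\bibitem{DS} W. Donovan and E. Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. 150 (2014).
\bibitem{DKZ} Z. Duan, O. Khlaif and H. Zou, \emph{On the Schubert calculus of the quantum K-theory for partial flag manifolds: a 3d A-model perspective}, arXiv:2606.15261.
\bibitem{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).
\bibitem{GZ} S. Garoufalidis and D. Zagier, \emph{Asymptotics of Nahm sums at roots of unity}, Ramanujan J. 55 (2021).
\bibitem{Giv} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).
\bibitem{GivIX} A. Givental, \emph{Permutation-equivariant quantum K-theory IX. Quantum Hirzebruch-Riemann-Roch in all genera}, arXiv:1709.03180.
\bibitem{GL} A. Givental and Y.-P. Lee, \emph{Quantum $K$-theory on flag manifolds, finite-difference Toda lattices and quantum groups}, Invent. Math. 151 (2003).
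\bibitem{GMSXZZ} W. Gu, L. C. Mihalcea, E. Sharpe, W. Xu, H. Zhang and H. Zou, \emph{Quantum K theory rings of partial flag manifolds}, arXiv:2306.11094.
\bibitem{HK} I. Huq-Kuruvilla, \emph{Quantum $K$-rings of partial flag varieties, Coulomb branches, and the Bethe Ansatz}, arXiv:2409.15575.
\bibitem{Kap} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).
\bibitem{KPSZ} P. Koroteev, P. Pushkar, A. Smirnov and A. Zeitlin, \emph{Quantum $K$-theory of quiver varieties and many-body systems}, Selecta Math. 27 (2021).
\bibitem{Lee} Y.-P. Lee, \emph{Quantum $K$-theory, I: Foundations}, Duke Math. J. 121 (2004).
\bibitem{Loo} E. Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel-Jacobi map}, J. Algebraic Geom. 5 (1996).
\bibitem{MR} E. Mann and M. Robalo, \emph{Gromov-Witten theory with derived algebraic geometry}, Panor. Synth\`eses 55 (2021).
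\bibitem{MOPPZ} A. Marian, D. Oprea, R. Pandharipande, A. Pixton and D. Zvonkine, \emph{The Chern character of the Verlinde bundle over $\Mb_{g,n}$}, J. Reine Angew. Math. 732 (2017).
\bibitem{NS} N. Nekrasov and S. Shatashvili, \emph{Bethe/gauge correspondence on curved spaces}, J. High Energy Phys. (2015).
\bibitem{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Relations on $\Mb_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).
\bibitem{Qu} F. Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier 68 (2018).
\bibitem{RTV} R. Rim\'anyi, V. Tarasov and A. Varchenko, \emph{Trigonometric weight functions as $K$-theoretic stable envelope maps for the cotangent bundle of a flag variety}, J. Geom. Phys. 94 (2015).
\bibitem{SZ} S. Sinha and M. Zhang, \emph{Quantum $K$-invariants via Quot schemes I}, arXiv:2406.12191.
\bibitem{Tel} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).
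\bibitem{ZZ} M. Zhang and Y. Zhou, \emph{$K$-theoretic quasimap wall-crossing}, arXiv:2012.01401.
\end{thebibliography}

\end{document}
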